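\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,array}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\def\Proof{\noindent{\bf Proof. }}
\def\endproof{\hfill$\square$\medskip}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\so{\mathfrak{so}}
\def\O{\mathcal O}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Spin{\mathop{\rm Spin}\nolimits}

\title[Lowering operators and conformal symmetry breaking]
{Powers of lowering operators and conformal symmetry breaking for arbitrary vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
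Which differential operators from a homogeneous vector bundle over the sphere $S^n$ to one over its equator are covariant under the conformal transformations preserving the equator? We answer this question for all $n\ge3$, all irreducible tensor and spinor bundles and all conformal weights. The space of such operators has dimension $0$, $1$ or $2$, and the dimension is given by explicit inequalities. All the operators are obtained from powers of one lowering operator and from invariant operators on the equator.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats a branching problem in conformal geometry. In \cite{S}, Shchigolev raised the Carter--Lusztig operators \cite{CL} that occur in Kleshchev's lowering operators \cite{K} to a power, so as to remove several nodes at once. His method has three parts. One applies a power of a lowering operator and follows a coefficient that is a product of linear factors. One divides differences of such powers by a linear factor. Finally, one works inside the costandard module, whose high weight vectors for the subgroup are known. We use analogues of the first two steps to construct operators for the pair $\so(n+2)\supset\so(n+1)$ in characteristic zero. Our classification rests on the known structure of generalized Verma modules and on a self-duality argument that resembles the third step. The formulae of \cite{S} are specific to ${\rm GL}_n$, so we prove what we need afresh.

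Let $n\ge3$. The connected group $\Spin(n+1,1)$ acts conformally on $S^n$, and its subgroup $\Spin(n,1)$ preserves an equator $S^{n-1}$. An irreducible $\Spin(n)$-module $V$ and a conformal weight $\lambda\in\C$ define a homogeneous bundle $\mathcal V_\lambda$ over $S^n$. We normalize $\lambda$ so that $p$-forms have weight $p$. In the same way, an irreducible $\Spin(n-1)$-module $W$ and $\nu\in\C$ define a bundle $\mathcal W_\nu$ over $S^{n-1}$. A {\it differential symmetry breaking operator} is a $\Spin(n,1)$-equivariant differential operator
$$
C^\infty(S^n,\mathcal V_\lambda)\longrightarrow C^\infty(S^{n-1},\mathcal W_\nu).
$$
The problem of classifying and constructing these operators belongs to Kobayashi's programme on branching laws; see \cite{KP,KKP}. The answer is known for:
\begin{itemize}
\item densities (Juhl \cite{J}; see also \cite{KOSS}) and spinors \cite{KOSS};
\item differential forms \cite{KKP,FJS};
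\item $n=3$, when the weight of $W$ is extremal in $V$ or does not occur in $V$ (P\'erez-Vald\'es \cite{P1,P2}).
\end{itemize}
For general $V$ and $W$, Kobayashi and Speh \cite{KS} showed that a nonzero operator exists if $W$ occurs in $V$ and $\nu-\lambda\in\Z_{\ge0}$. To our knowledge, the dimensions and the full list of operators have not been determined in general. We determine both. Operators that are not differential are not considered here.

We turn to precise statements. Put $m:=n-1$ and $r:=\lfloor m/2\rfloor$. Let $b=(b_1,\ldots,b_{\lfloor n/2\rfloor})$ and $y=(y_1,\ldots,y_r)$ be the highest weights of $V^*$ and $W^*$, each increased by the corresponding half sum of positive roots. Put
$$
a:=n/2-\lambda,\qquad x:=m/2-\nu .
$$
We regard $a$ and $b$ as fixed and denote by $d(x;y)$ the dimension of the space of differential symmetry breaking operators.

For $1\le i\le r$, let $I_i$ be the open interval $(|b_{i+1}|,b_i)$, with the exception that $I_r:=[0,b_r)$ if $n$ is odd. We write $y\prec b$ if $y_1\in b_1+\frac12+\Z$ and $|y_i|\in I_i$ for all $i$. By the classical branching rule, this means that $W$ occurs in $V$. Put
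$$
\Lambda:=\{(x;y):y\prec b,\ x\in a-\tfrac12-\Z_{\ge0}\}.
$$

\begin{definition}\label{def:main}
The two terms below apply only if $a$, $x+\frac12$ and $y_1+\frac12$ all belong to $b_1+\Z$. We call $(x;y)$ {\em double} if $y\prec b$ and one of the following holds:
\begin{itemize}
\item[(D1)] $n$ is even and $|b_{r+1}|<-x<a<y_r$;
\item[(D2)] $n$ is odd and $|y_r|<a<-x<b_r$.
\end{itemize}
We call $(x;y)$ {\em sporadic} if there is $j\in\{1,\ldots,r\}$ such that $|y_l|\in I_l$ for all $l\ne j$ and one of the following holds:
\begin{itemize}
\item[(S1)] $b_j<|y_j|<a<y_{j-1}$, where $y_0:=+\infty$, and $x\in I_j$; if $n$ is odd and $j=r$, the last condition is replaced by $|x|\in I_r$;
\item[(S2)] $j<r$, $-x\in I_j$ and $|y_{j+1}|<-a<y_j<b_{j+1}$;
\item[(S3)] $n$ is even, $j=r$, $-x\in I_r$ and $|a|<y_r<|b_{r+1}|$.
\end{itemize}
\end{definition}

Double pairs belong to $\Lambda$, and sporadic pairs do not. Our main results are the following two theorems.

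\begin{theorem}\label{th:1}
We have $d(x;y)=2$ if $(x;y)$ is double. We have $d(x;y)=1$ if $(x;y)$ is sporadic or is an element of $\Lambda$ that is not double. In all other cases $d(x;y)=0$.
\end{theorem}

For every $\mu\in\Lambda$, Definition~\ref{def:T} produces a nonzero operator $T(\mu)$ from a power of a lowering operator.

\begin{theorem}\label{th:2}
The space of differential symmetry breaking operators into $\mathcal W_\nu$ is spanned by the compositions of the operators $T(\kappa)$, $\kappa\in\Lambda$, with conformally invariant differential operators on $S^{n-1}$, the identity included.
\end{theorem}

As an illustration, take $n=3$, $\dim V=2N+1$ with $N\in\Z$, and $W$ of weight $\ell\in\Z$. The sporadic case consists of the integers $\lambda,\nu$ with
$$
|\ell|>N,\qquad\lambda\le1-|\ell|,\qquad 1-N\le\nu\le N+1,
$$
in agreement with \cite{P2}. The double case consists of the integers with $\lambda\le1-|\ell|$ and $3-\lambda\le\nu\le N+1$. For any $n$, the simplest double examples act on $r$-forms. They are ${\rm Rest}\circ d$ and ${\rm Rest}\circ*d$ for even $n$, and $d\circ{\rm Rest}$ and $d*\circ\,{\rm Rest}$ for odd $n$. Condition (D1) is a higher-dimensional counterpart of the multiplicity two found for Rankin--Cohen brackets in \cite{KP}.

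The paper is organized as follows. Section~\ref{sec:verma} translates the problem into one on generalized Verma modules and states the known results that we use. Section~\ref{sec:low} introduces the lowering operators and their divided differences. In Section~\ref{sec:dual}, we find values of $a$ at which a component of the Verma module coincides with the same component of the costandard module. Section~\ref{sec:proof} contains the proofs of the main results.

\section{Generalized Verma modules}\label{sec:verma}

Let $\g:=\so(n+2,\C)=\n_-\oplus(\so(n)\oplus\C H)\oplus\n_+$, where $H$ acts by $\pm1$ on the abelian subalgebras $\n_\pm\cong\C^n$. Let $\p:=\so(n)\oplus\C H\oplus\n_+$. The subalgebra $\g':=\so(n+1,\C)$ has the compatible decomposition $\n'_-\oplus(\so(m)\oplus\C H)\oplus\n'_+$ and the parabolic subalgebra $\p':=\p\cap\g'$. We have $\g=\g'\oplus\q$, where $\q$ is the vector representation of $\g'$ and $[\q,\q]\subset\g'$. Fix a nonzero $\xi\in\q\cap\n_-$, so that $\n_-=\n'_-\oplus\C\xi$.

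Let $M(a;b):=U(\g)\otimes_{U(\p)}V^*$, where $H$ acts on $V^*$ by $a-n/2$. We abbreviate this to $M(a)$. A pair $\mu=(x;y)$ as above will be called a {\it weight}. We put $N(\mu):=U(\g')\otimes_{U(\p')}W^*$, where $H$ acts on $W^*$ by $x-m/2$. For a $\g'$-module $Y$, let
$$
h_\mu(Y):=\dim\Hom_{\g'}(N(\mu),Y).
$$
We identify a homomorphism from $N(\mu)$ with the image of the highest weight vector, and call a nonzero image a {\it high weight vector} of weight $\mu$.

By the duality theorem \cite[Part I, Theorem 2.9]{KP}, differential symmetry breaking operators correspond to $\g'$-homomorphisms $N(\mu)\to M(a)$. Invariant operators on $S^{n-1}$ correspond to homomorphisms between the modules $N(\mu)$, and the correspondence respects composition. In particular,
$$
d(\mu)=h_\mu(M(a)).
$$

By an {\it orbit} we mean the set of all weights with a given infinitesimal character of $\g'$. Call $(x;y)$ {\it integral} if $x\in y_1+\Z$. An integral weight is {\it regular} if $|x|,|y_1|,\ldots,|y_r|$ are distinct and, for odd $m$, also $x\ne0$. Otherwise it is {\it singular}.

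For a regular orbit, we denote these absolute values by $z_0>\cdots>z_r\ge0$. The orbit consists of $2r+2$ weights $[\pm z_j]$. The weight $[\pm z_j]$ has first coordinate $\pm z_j$, and its other coordinates have the remaining $z_l$ as absolute values. If $m$ is even and $z_r=0$, then $[z_r]$ and $[-z_r]$ denote the two weights with first coordinate $0$. A singular orbit has either one weight or two weights with opposite first coordinates.

The next proposition is the known classification of invariant operators on the conformal sphere, together with one fact on composition factors; see \cite{BC,BES} and the account in \cite{ES}. We apply it to $\g$ as well as to $\g'$.

\begin{proposition}\label{prop:hom}
All spaces $\Hom_{\g'}(N(\mu),N(\kappa))$ have dimension at most $1$. Write $\mu\to\kappa$ if $\mu\ne\kappa$ and this space is nonzero.
\begin{enumerate}
\item\label{hom:1} The module $N(\kappa)$ is simple if $m$ is even and $\kappa$ is not integral, or if $m$ is odd and $\kappa$ is singular.
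\item\label{hom:2} Let $m$ be even. In a singular orbit with two weights there is exactly one arrow. It ends at the weight with positive first coordinate.
\item\label{hom:3} In a regular orbit, the arrows are $[z_{j+1}]\to[z_j]$ and $[-z_j]\to[-z_{j+1}]$ for $0\le j<r$, together with
$$
\begin{array}{ll}
[-z_r]\to[z_r]&\mbox{if $m$ is odd};\\[3pt]
[-z_r]\to[z_{r-1}],\quad[-z_{r-1}]\to[z_r],\quad[-z_j]\to[z_j]\ \ (j<r)&\mbox{if $m$ is even}.
\end{array}
$$
\item\label{hom:4} If $m$ is odd, then $N[z_0]$ has finite-dimensional head and simple radical.
\end{enumerate}
\end{proposition}

Fix a Chevalley anti-involution of $\g$ that restricts to one of $\g'$. Let $Y\mapsto Y^\vee$ be the resulting duality, taken on each eigenspace of $H$ separately. It commutes with restriction to $\g'$ and fixes the simple highest weight modules. A {\it flag} of a $\g'$-module is a finite filtration whose factors are of the form $N(\kappa)$. We refer to the weights $\kappa$ as the {\it factors} of the module. The following facts are standard; see \cite[Chapters 7, 9 and 11]{H} and \cite{CI}.

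\begin{proposition}\label{prop:std}
${}$
\begin{enumerate}
\item\label{std:1} If $Y$ has a flag, then $h_\mu(Y^\vee)$ is the multiplicity of $\mu$ among the factors of $Y$.
\item\label{std:2} A self-dual module with a flag is determined up to isomorphism by its factors.
\item\label{std:3} Translation functors are exact and commute with duality. Translation between regular orbits is an equivalence that preserves the labels $[\pm z_j]$.
\item\label{std:4} For $0\le i<r$, let $\pi_i$ be translation from a regular orbit onto a wall $z_i=z_{i+1}$. It annihilates finite-dimensional modules and the modules $N[\pm z_j]$ with $j\ne i,i+1$. It takes $N[z_i]$ and $N[-z_i]$ to the two generalized Verma modules of the singular orbit. If $m$ is odd, translation out of the wall takes $\pi_iN[z_i]$ to a module with factors $[z_i]$ and $[z_{i+1}]$.
\end{enumerate}
\end{proposition}

As a vector space, $M(a)=U(\n'_-)\otimes\C[\xi]\otimes V^*$ does not depend on $a$. Let $F_k$ be the subspace of elements of degree at most $k$ in $\xi$, and let $F_{-1}:=0$. Part \ref{flag:1} of the next lemma is well known (compare \cite{Ko}). The map in part \ref{flag:2} is dual to multiplication by a defining function of the equator.

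\begin{lemma}\label{lem:flag}
${}$
\begin{enumerate}
\item\label{flag:1} Each $F_k$ is a $\g'$-submodule, and $F_k/F_{k-1}\cong\bigoplus_{y\prec b}N(a-\frac12-k;y)$.
\item\label{flag:2} The map $\partial/\partial\xi:M(a)\to M(a-1)$ is a surjective $\g'$-homomorphism with kernel $F_0$.
\end{enumerate}
\end{lemma}
\Proof Take $Z\in\n'_+$. Then $A:=[Z,\xi]\in\so(n)$ and $B:=[A,\xi]\in\n'_-$. For $v\in V^*$, we have
\begin{equation}\label{eq:Z}
Z\xi^kv=k\,\xi^{k-1}Av+\tbinom k2B\xi^{k-2}v .
\end{equation}
Together with the classical branching rule, this gives \ref{flag:1}.

The map in \ref{flag:2} commutes with $\n'_-$, $\so(m)$ and $H$. The right-hand side of \eqref{eq:Z} does not depend on $a$, and $\binom k2(k-2)=k\binom{k-1}2$. Hence the map commutes with $Z$ on $\C[\xi]\otimes V^*$. Since $[Z,\n'_-]\subset\so(m)\oplus\C H$, induction on the degree in $\n'_-$ shows that it commutes with $Z$ everywhere. Its kernel and surjectivity are clear.
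\endproof

Thus $M(a)$ is the direct sum of its components for the generalized infinitesimal characters of $\g'$. For a fixed orbit $\O$, we denote the corresponding component by $X(a)$. It has a flag whose factors are the elements of $\Lambda\cap\O$, each occurring once. Factors with larger first coordinate occur earlier in the flag. Lemma~\ref{lem:flag}\ref{flag:2} gives the following.

\begin{lemma}\label{lem:shift}
If $a-a'\in\Z_{\ge0}$, then $X(a')$ is the quotient of $X(a)$ by the step of the flag formed by the factors with first coordinate greater than $a'$. In particular, $X(a)\cong X(a')$ if the two modules have the same factors.
\end{lemma}

\section{Lowering operators}\label{sec:low}

Let $\Omega$ be the quadratic Casimir element of $\g'$, normalized and shifted so that it acts on $N(x;y)$ by $c(x;y):=x^2+y_1^2+\cdots+y_r^2$. Let $\epsilon_0,\ldots,\epsilon_r$ be the coordinate vectors. The weights of $\q$ are $\pm\epsilon_0,\ldots,\pm\epsilon_r$ and, for odd $m$, also $0$. The vector $\xi$ has weight $-\epsilon_0$. We define
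$$
S_{x,y}:=\prod_{\eta\ne-\epsilon_0}\bigl(\Omega-c((x;y)+\eta)\bigr)\cdot\xi\ \in U(\g),
$$
where $\eta$ runs over the weights of $\q$. This is the analogue of the Carter--Lusztig operator, written through the Casimir element in the manner of \cite{BG}.

\begin{lemma}\label{lem:S}
Let $u\in M(a)$ be zero or a high weight vector of weight $(x;y)$. Then $S_{x,y}u$ is zero or a high weight vector of weight $(x-1;y)$.
\end{lemma}
\Proof The action of $\q$ gives a $\g'$-homomorphism $\q\otimes N(x;y)\to M(a)$. Let $w$ be the highest weight vector of $N(x;y)$. The module $\q\otimes N(x;y)$ has a submodule $Q$ with a flag whose factors are distinct weights of the form $(x;y)+\eta$, $\eta\ne-\epsilon_0$. The quotient by $Q$ is $N(x-1;y)$, with highest weight vector $\xi\otimes w$. The polynomial in $\Omega$ that occurs in $S_{x,y}$ annihilates $Q$. It therefore induces a homomorphism $N(x-1;y)\to\q\otimes N(x;y)$. Composing the two homomorphisms gives the vector $S_{x,y}u$.
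\endproof

Let $y\prec b$, and let $v_y\in V^*$ be the $\so(m)$-highest weight vector corresponding to $y$. It is a high weight vector of weight $(a-\frac12;y)$ in $M(a)$. We consider the $k$th power of the lowering operator:
$$
S^{(k)}(a):=S_{a+\frac12-k,\,y}\cdots S_{a-\frac32,\,y}\,S_{a-\frac12,\,y}\,v_y .
$$
This vector lies in $F_k$, has degree $k$ in $\n_-$, and depends polynomially on $a$.

\begin{lemma}\label{lem:coef}
Modulo $F_{k-1}$, we have
$$
S^{(k)}(a)\equiv\prod_{j=0}^{k-1}C(a-\tfrac12-j)\cdot\xi^kv_y,
\qquad
C(x):=-4^{r+1}x\,(1-2x)^{\delta}\prod_{i=1}^r(x^2-y_i^2),
$$
where $\delta=1$ for odd $m$ and $\delta=0$ for even $m$.
\end{lemma}
\Proof We have $\xi F_{j-1}\subset F_j$. Modulo $F_j$, the vector $\xi^{j+1}v_y$ is a high weight vector of weight $(x-1;y)$, where $x=a-\frac12-j$. Hence $S_{x,y}$ contributes the product of the differences $c(x-1;y)-c((x;y)+\eta)$. These equal $-4x$ for $\eta=\epsilon_0$, $-2(x\pm y_i)$ for $\eta=\pm\epsilon_i$ with $i\ge1$, and $1-2x$ for $\eta=0$.
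\endproof

In particular, $S^{(k)}(a+t)$ is a nonzero polynomial in $t$.

\begin{definition}\label{def:T}
Let $\mu=(a-\frac12-k;y)\in\Lambda$, and let $t^s$ be the largest power of $t$ dividing $S^{(k)}(a+t)$. We put $T_t(\mu):=t^{-s}S^{(k)}(a+t)$ and $T(\mu):=T_0(\mu)$.
\end{definition}

The action of $\g$ on $M(a+t)$ is polynomial in $t$. So Lemma~\ref{lem:S} shows that $T(\mu)$ is a high weight vector of weight $\mu$ in $M(a)$. Consequently,
\begin{equation}\label{eq:lower}
h_\mu(M(a))\ge1\quad\mbox{for all }\mu\in\Lambda .
\end{equation}

The vector $T(\mu)$ may lie in the submodule generated by an earlier vector $T(\kappa)$. A divided difference shows that this forces a Jordan block for $\Omega$.

\begin{lemma}\label{lem:diff}
Let $\mu=(-v;y)$ and $\kappa=(v;y)$ belong to $\Lambda$ and to the same orbit $\O$, where $v>0$. Let $k:=a-\frac12+v$. If $T(\mu)\in U(\g')T(\kappa)$, then $\Omega$ does not act by a scalar on $X(a)\cap F_k$.
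\end{lemma}
\Proof Write $T(\mu)=P\,T(\kappa)$ with $P\in U(\g')$. Then
$$
e_t:=\bigl(T_t(\mu)-P\,T_t(\kappa)\bigr)/t\ \in F_k\subset M(a+t)
$$
is a polynomial in $t$. The element $\Omega$ acts on $T_t(\mu)$ by $c(t-v;y)$ and on $P\,T_t(\kappa)$ by $c(t+v;y)=c(t-v;y)+4vt$. Hence
$$
\bigl(\Omega-c(t-v;y)\bigr)e_t=-4v\,P\,T_t(\kappa).
$$
Put $t=0$ and project onto $X(a)$. The projection of $e_0$ lies in $X(a)\cap F_k$, and $\Omega-c(\mu)$ takes it to $-4v\,T(\mu)\ne0$.
\endproof

\section{Self-dual components}\label{sec:dual}

By Proposition~\ref{prop:std}\ref{std:1}, the costandard module $M(a)^\vee$ has exactly one high weight vector, up to a scalar, for each $\mu\in\Lambda$, and it has no others. In particular,
\begin{equation}\label{eq:selfdual}
\begin{array}{l}
\mbox{if $X(a)$ is self-dual, then $h_\mu(X(a))=1$ for the factors $\mu$ of $X(a)$,}\\
\mbox{and $h_\mu(X(a))=0$ for all other weights $\mu$.}
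\end{array}
\end{equation}
This is the counterpart of the property of co-Weyl modules from \cite{BKS} on which \cite{S} relies.

In this section, $\O$ is an integral orbit whose coordinates lie in $b_1+\frac12+\Z$, and $a\in b_1+\Z$. We put $\O_b:=\{(x;y)\in\O:y\prec b\}$. The factors of $X(a)$ are the elements of $\O_b$ with $x<a$.

\begin{lemma}\label{lem:dual}
${}$
\begin{enumerate}
\item\label{dual:1} If $|x|<b_1$ for all $(x;y)\in\O_b$, then $X(b_1)$ is self-dual.
\item\label{dual:2} If $\O$ is regular, $1\le i\le r$, $z_i\in I_i$ and $z_i>0$, then $X(\frac12-z_i)$ is self-dual.
\end{enumerate}
\end{lemma}
\Proof Let $a_0$ denote $b_1$ or $\frac12-z_i$ respectively. The simple quotient of $M(a_0)$ is self-dual. So it suffices to show that the radical of $M(a_0)$ has zero component for $\O$. Each composition factor of the radical is a quotient of some $M(a';b')$, where $a'<a_0$ and $(a';b')$ is conjugate to $(a_0;b)$ under the Weyl group of $\g$. By Lemma~\ref{lem:flag}\ref{flag:1}, it is enough to show that $\O$ contains no $(x;y)$ with $y\prec b'$ and $x<a'$.

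\ref{dual:1} The coordinates of $b'$ have distinct absolute values, whereas $b_1$ occurs twice in $(b_1;b)$. Hence $a'=-b_1$, and $b'$ equals $b$ up to the sign of its last coordinate. A weight $(x;y)$ as above would belong to $\O_b$ and satisfy $x<-b_1$. This contradicts the hypothesis.

\ref{dual:2} Here $a_0\le0$. Exactly $i$ coordinates of $b$ exceed $|a_0|=z_i-\frac12$ in absolute value. Since $a'<a_0$, the sequence $b'$ is obtained, up to order and signs, by replacing one of them with $|a_0|$. Thus $b'_i\le|a_0|$, and $y\prec b'$ implies $|y_i|<z_i$. On the other hand, $|y_i|$ equals $z_{i-1}$ or $z_i$ for every weight of $\O$.
\endproof

\begin{lemma}\label{lem:nonsplit}
Let $m$ be even, $\O$ be regular and $0\le i<r$. If
$$
0\to N[z_i]\to E\to N[-z_i]\to0
$$
is exact and $\pi_iE$ is self-dual, then the sequence does not split.
\end{lemma}
\Proof Otherwise $\pi_iE\cong N(\kappa_+)\oplus N(\kappa_-)$, where $\kappa_-\to\kappa_+$ is the arrow of Proposition~\ref{prop:hom}\ref{hom:2}. Then $h_{\kappa_-}(\pi_iE)=2$, which contradicts Proposition~\ref{prop:std}\ref{std:1}.
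\endproof

\section{Proof of the main results}\label{sec:proof}

We prove Theorems~\ref{th:1} and \ref{th:2} together. For an exact sequence $0\to Y'\to Y\to Y''\to0$, we constantly use the inequalities
\begin{equation}\label{eq:ineq}
h_\mu(Y')\le h_\mu(Y)\le h_\mu(Y')+h_\mu(Y'').
\end{equation}
Call a component $X(a)$ {\it ordinary} if it satisfies the conclusion of \eqref{eq:selfdual}. In an ordinary component, all high weight vectors are multiples of the vectors $T(\mu)$. By \eqref{eq:lower} and \eqref{eq:ineq}, a component is ordinary if the modules $N(\kappa)$ in its flag are all simple.

\medskip
{\it Case $a\notin b_1+\Z$.} If $n$ is odd, no element of $\Lambda$ is integral. The modules in the flags are then simple by Proposition~\ref{prop:hom}\ref{hom:1}. If $n$ is even, the same statement applied to $\g$ shows that $M(a)$ is simple, and hence self-dual. In both cases all components are ordinary.

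\medskip
From now on $a\in b_1+\Z$. Only orbits $\O$ as in Section~\ref{sec:dual} with $\O_b\ne\varnothing$ can contribute. We write $X:=X(a)$.

\medskip
{\it Case of a singular orbit.} If $n$ is even, the modules in the flag of $X$ are simple. Let $n$ be odd. Then $\O_b=\O$. If $X$ has one factor, its first coordinate is not positive, so $X$ is simple by Proposition~\ref{prop:hom}\ref{hom:2}. If $X$ has two factors, their first coordinates are $\pm y_i$ for some $i$, and $|y_i|<b_1$. Then $X\cong X(b_1)$ is self-dual by Lemmas~\ref{lem:shift} and \ref{lem:dual}\ref{dual:1}. So $X$ is ordinary in every case.

\medskip
Now let $\O$ be regular. Since $\O_b\ne\varnothing$, there are $r$ of the numbers $z_j$ that lie one in each of $I_1,\ldots,I_r$. The position of the remaining number gives three cases.

\medskip
{\it Case $z_0>b_1$.} Here $\O_b=\{[z_0],[-z_0]\}$. If $a<z_0$, then $X$ is zero or the simple module $N[-z_0]$, so $X$ is ordinary. If $a>z_0$, we have an exact sequence
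\begin{equation}\label{eq:top}
0\to N[z_0]\to X\to N[-z_0]\to0 .
\end{equation}
For $\mu\ne[-z_0]$, it gives $h_\mu(X)=h_\mu(N[z_0])$.

We claim that $h_{[-z_0]}(X)=1$. By \eqref{eq:lower}, only the upper bound needs proof. If $n$ is even, there is no arrow $[-z_0]\to[z_0]$ because $r\ge1$, and \eqref{eq:ineq} gives the claim. Let $n$ be odd. We have $a>b_1$. By Proposition~\ref{prop:hom}\ref{hom:4} applied to $\g$, the module $M(a)$ has finite-dimensional head and simple radical $R$. So $\pi_0X$ is the image under $\pi_0$ of a component of $R$, and is therefore self-dual. By Lemma~\ref{lem:nonsplit}, the sequence \eqref{eq:top} does not split. Hence $h_{[-z_0]}(X)=h_{[-z_0]}(N[z_0])\le1$.

Thus the only weights outside $\Lambda$ with $h_\mu(X)\ne0$ are $[z_1]$ and, if $n=3$, also $[-z_1]$. For these, $h_\mu(X)=1$. This is (S1) with $j=1$.

\medskip
{\it Case $n$ even and $z_r<|b_{r+1}|$.} Here $\O_b=\{[z_r],[-z_r]\}$. If $a>z_r$, then $X\cong X(b_1)$ is self-dual. If $|a|<z_r$, then $X=N[-z_r]$. In addition to $[-z_r]$, we then get the weight $[-z_{r-1}]$ with multiplicity one. This is (S3). If $a<-z_r$, then $X=0$.

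\medskip
{\it Case $z_{i-1},z_i\in I_i$, where $1\le i\le r$.} Put $u:=z_{i-1}$ and $v:=z_i$. Then
$$
\O_b=\{[u],[v],[-v],[-u]\}.
$$
The module $X_4:=X(b_1)$ has all four factors and is self-dual by Lemma~\ref{lem:dual}\ref{dual:1}. If $v>0$, the module $X_2:=X(\frac12-v)$ has factors $[-v]$ and $[-u]$ and is self-dual by Lemma~\ref{lem:dual}\ref{dual:2}. Lemma~\ref{lem:shift} gives the following table.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$a$ lies in&$(-\infty,-u)$&$(-u,-v)$&$(-v,v)$&$(v,u)$&$(u,+\infty)$\\
\hline
$X$&$0$&$N[-u]$&$X_2$&$X_4/N[u]$&$X_4$\\
\hline
\end{tabular}\\[4pt]
Table 1
\end{center}

The modules $X_2$ and $X_4$ are ordinary. The module $N[-u]$ contributes, in addition to $[-u]$, the weight $[-z_{i-2}]$ with multiplicity one if $i\ge2$. This is (S2) with $j=i-1$.

It remains to treat $v<a<u$. If $v>0$, we have an exact sequence
\begin{equation}\label{eq:three}
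0\to N[v]\to X\to X_2\to0 .
\end{equation}
By \eqref{eq:selfdual} and \eqref{eq:ineq}, it follows that $h_\mu(X)=h_\mu(N[v])$ for $\mu\ne[-v],[-u]$. For these two weights, $1\le h_\mu(X)\le h_\mu(N[v])+1$.

\medskip
{\it Subcase $i<r$.} Then $v>0$. There is no arrow $[-u]\to[v]$, so $h_{[-u]}(X)=1$. If $n$ is even, there is no arrow $[-v]\to[v]$ either, so $h_{[-v]}(X)=1$.

Let $n$ be odd, and let $E\subset X$ be the inverse image of the submodule $N[-v]$ of $X_2$. The functor $\pi_i$ annihilates $N[\pm u]$. Hence $\pi_iE\cong\pi_iX_4$ is self-dual. By Lemma~\ref{lem:nonsplit}, $E$ is a nonsplit extension of $N[-v]$ by $N[v]$. Any homomorphism $N[-v]\to X$ induces a multiple of the inclusion $N[-v]\subset X_2$, and a nonzero multiple would split $E$. So the image lies in $N[v]$, and again $h_{[-v]}(X)=1$.

The weights outside $\Lambda$ with $h_\mu(X)\ne0$ are therefore $[z_{i+1}]$ and, if $n$ is odd and $i+1=r$, also $[-z_r]$. For these, $h_\mu(X)=1$. This is (S1) with $j=i+1$.

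\medskip
{\it Subcase $i=r$, $n$ even.} Then $v>0$. The module $\pi_{r-1}N[u]$ is simple by Proposition~\ref{prop:hom}\ref{hom:1}. Its translation $\Theta$ out of the wall is thus self-dual, with factors $[u]$ and $[v]$. By Proposition~\ref{prop:std}\ref{std:2}, we get $X_4\cong\Theta\oplus X_2$. The unique copy of $N[u]$ in $X_4$ lies in $\Theta$. Hence
$$
X\cong N[v]\oplus X_2 .
$$
Since $[-v]\to[v]$ is the only arrow ending at $[v]$, we obtain $h_{[-v]}(X)=2$ and $h_{[v]}(X)=h_{[-u]}(X)=1$. All other values are zero. This is (D1).

The weights $[v]$ and $[-v]$ have the same part $y$. In the notation of Lemma~\ref{lem:diff}, we have $X\cap F_k\cong N[v]\oplus N[-v]$, and $\Omega$ acts on this module by a scalar. By that lemma, $T[-v]\notin U(\g')T[v]$. Therefore $T[-v]$ and the composition $N[-v]\to N[v]\to X$ defined by $T[v]$ form a basis of the two-dimensional space.

\medskip
{\it Subcase $i=r$, $n$ odd.} Suppose first that $v>0$. There is no arrow $[-v]\to[v]$, so $h_{[-v]}(X)=1$. The vector $T[-v]$ maps to a generator of the submodule $N[-v]$ of $X_2$. Hence $T[v]$ and $T[-v]$ generate a submodule $N[v]\oplus N[-v]$ of $X$. Each of $[v]$ and $[-v]$ receives an arrow from $[-u]$, and no other arrow ends at $[v]$. Together with the bounds following \eqref{eq:three}, this gives $h_{[-u]}(X)=2$ and $h_{[\pm v]}(X)=1$. All other values are zero. This is (D2), and the two compositions $N[-u]\to N[\pm v]\to X$ form a basis.

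If $v=0$, we translate to the orbit in which every $z_j$ is increased by $1$. By Proposition~\ref{prop:std}\ref{std:2},\ref{std:3}, this equivalence takes $X_4$ to the analogous module for $(b_1+1,\ldots,b_r+1)$. It takes the unique copy of $N[u]$ to the unique copy of $N[u+1]$. So the conclusions just obtained hold for $v=0$ as well.

\medskip
We have now considered every orbit. Each of (S1)--(S3), (D1) and (D2) fixes the position of the numbers $z_l$ and of $a$ relative to $b$, and the cases above account for every value of $j$ in these conditions. This proves Theorem~\ref{th:1}.

For Theorem~\ref{th:2}, the double weights have been treated in the last two subcases. If $\mu\in\Lambda$ is not double, then $T(\mu)$ spans the space. For each sporadic $\mu$, the high weight vector was found in the submodule $N(\kappa)\subset X$, where $\kappa$ is the factor with the largest first coordinate. This submodule is generated by $T(\kappa)$. So the operator is the composition of $T(\kappa)$ with the invariant operator given by the arrow $\mu\to\kappa$.
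\endproof

\section{Appendix: List of Notations}

\noindent
\begin{tabular}{p{2.8cm}p{9.2cm}}
$m$, $r$ & $n-1$ and $\lfloor m/2\rfloor$;\\
$(a;b)$, $(x;y)$ & shifted parameters of $\mathcal V_\lambda$ and $\mathcal W_\nu$;\\
$I_i$, $\prec$, $\Lambda$ & interlacing intervals, interlacing relation, and the set of factors of $M(a)$;\\
$M(a)$, $N(\mu)$ & generalized Verma modules for $\g$ and $\g'$;\\
$h_\mu(Y)$ & $\dim\Hom_{\g'}(N(\mu),Y)$;\\
$[\pm z_j]$ & weights of a regular orbit;\\
$\pi_i$ & translation onto a wall $z_i=z_{i+1}$;\\
$F_k$ & elements of degree at most $k$ in $\xi$;\\
$X(a)$ & component of $M(a)$ for a fixed orbit;\\
$S_{x,y}$, $T(\mu)$ & lowering operator and its normalized power, Section~\ref{sec:low}.
\end{tabular}

\end{document}
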